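\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\sq}[2]{\langle #1,#2\rangle}

\title{Optimal Interval Queries on Median Graphs of Bounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of an $n$-vertex median graph carries an element of a commutative semigroup, and an \emph{interval query} asks for the sum over all vertices on shortest paths between two given vertices. For cube-free median graphs, Kumabe obtained $O(\log^2 n)$ query time with $O(n\log^2 n)$ space. We obtain $O(\log n)$ query time with $O(n)$ space and, more generally, $O(\log n/\log B)$ query time with $O(nB)$ space for every $2\le B\le n$. We prove that this tradeoff is optimal in the semigroup model for every $B$, and in the cell-probe model for $B\ge\log^{\varepsilon}n$. We then remove cube-freeness. In any fixed dimension $d\ge2$, the optimal number of semigroup operations is $\Theta((\log n/\log B)^{\lfloor d/2\rfloor})$ once $B$ exceeds a fixed power of $\log n$. In unbounded dimension, $n^{o(1)}$ operations per query require $n^{2-o(1)}$ stored sums.
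\end{abstract}

\section{Introduction}

A \emph{range query} asks for the sum of a contiguous part of an array whose entries lie in a semigroup. With linear space, the optimal query cost is the inverse Ackermann function $\alpha(n)$~\cite{yao}, and the same bound holds for paths in a tree~\cite{alon,chazelletree}. Boxes in a grid of fixed dimension can also be handled in almost constant time~\cite{rosenberg}.

Kumabe~\cite{kumabe} placed trees and grids in one framework. The \emph{interval} $I[u,v]$ of a connected graph $G=(V,E)$ consists of the vertices on shortest $u$--$v$ paths. The graph is \emph{median} if $I[u,v]\cap I[v,w]\cap I[w,u]$ is a single vertex for all $u,v,w$. Its \emph{dimension} is the largest dimension of an induced hypercube, and it is \emph{cube-free} if its dimension is at most two. In the \emph{interval query problem}, every vertex $z$ has a weight $p(z)$ in a commutative semigroup, and a query $(u,v)$ asks for $p(I[u,v])$, where $p(X)$ is the sum of the weights in $X$. For cube-free median graphs with $n$ vertices, the algorithm of~\cite{kumabe} has $O(\log^2n)$ query time, $O(n\log^2n)$ space and $O(n\log^3n)$ construction time. We know of no later improvement, and of no result for median graphs of higher dimension.

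Our first theorem improves all three bounds. We use a word RAM on which semigroup elements take constant space and can be added in constant time. We adjoin an identity to represent empty sums.

\begin{theorem}\label{thm:two}
For every $2\le B\le n$, interval queries on a cube-free median graph can be answered in $O(\log n/\log B)$ worst-case time by a data structure that uses $O(nB)$ space and is constructed in $O(nB)$ expected time. In particular, linear space and linear expected construction time suffice for $O(\log n)$ query time.
\end{theorem}

Randomness is used only to build static hash tables. For the next two theorems we use the \emph{semigroup model}~\cite{yao,chazellelb}. A \emph{scheme} of \emph{size} $M$ and \emph{cost} $t$ is a family of $M$ vertex sets such that every interval is a disjoint union of at most $t$ of them. Storing the sums of these sets answers every query with at most $t$ summands. The sums stored in Theorem~\ref{thm:two} form such a scheme.

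\begin{theorem}\label{thm:d}
For every fixed $d\ge2$ there is a constant $c$ with the following property. For $\log^cn\le B\le n$, every median graph of dimension at most $d$ has a scheme of size $O(nB)$ and cost $t=O((\log n/\log B)^{\lfloor d/2\rfloor})$. A data structure of size $O(nB)$, constructed in polynomial time, finds the summands of a query in $O(t\log^2n)$ time.
\end{theorem}

\begin{theorem}\label{thm:lb}
The following lower bounds hold. Parts (i) and (iii) remain true if the unions in a scheme are allowed to overlap.
\begin{enumerate}
\item[(i)] Fix $d\ge2$. For every large $n$ there is an $n$-vertex median graph of dimension at most $d$ on which, for all $2\le B\le n$, every scheme of size at most $nB$ has cost $\Omega((\log n/\log B)^{\lfloor d/2\rfloor})$.
\item[(ii)] In the cell-probe model with $S\ge n$ cells of $w\ge\log n$ bits, interval queries on cube-free median graphs need $\Omega(\log n/\log(Sw/n))$ probes, even for the semigroup $(\{0,1\},\vee)$.
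\item[(iii)] For every $\varepsilon>0$ there are $\delta>0$ and infinitely many median graphs on which every scheme of cost at most $n^\delta$ has size at least $n^{2-\varepsilon}$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:two} is optimal in the semigroup model over its whole range. For words of $\Theta(\log n)$ bits and $B\ge\log^\varepsilon n$, it is optimal among all data structures. In particular, the almost constant query times for trees and grids do not extend to cube-free median graphs, even for minimum queries. The cost in Theorem~\ref{thm:d} is optimal as well. For $d\ge3$ we leave two gaps: we have no matching upper bound when $B<\log^cn$, and the running time exceeds the number of semigroup operations by a factor $O(\log^2n)$.

Related algorithms for median graphs include distance labels in the cube-free case~\cite{clr}, linear-time computation of medians~\cite{bccv}, and a distance oracle with polylogarithmic query time in every dimension~\cite{bdh}. The applications to 2-SAT and Condorcet domains suggested in~\cite{kumabe} call for fast interval queries with subquadratic space beyond the cube-free case. Theorem~\ref{thm:d} provides them in bounded dimension. Theorem~\ref{thm:lb}(iii) shows that, in the semigroup model, no polynomial saving over quadratic space is possible in general.

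\subsection{Algorithm Overview}

We do not divide the graph recursively into fibers as in~\cite{clr,kumabe}. Instead we fix one root and work with the hyperplanes of the graph. We cover them by chains, called \emph{rails}, which play the role of heavy paths~\cite{st}.

In the cube-free case, an interval splits into a constant number of tree paths and \emph{corners}, which are regions shaped like Young diagrams. Corners resemble the staircases of~\cite{kumabe}, and we keep from that paper the idea of summing such a region in groups of columns. The new point is that the columns of all corners run along vertical paths of a single forest of linear size. One shortcutting of this forest therefore serves every query.

In dimension $d$, a vertex of $I[u,v]$ is determined by at most $d$ hyperplanes. After a change of root, each of them lies on the side of $u$ or on the side of $v$. One side has at most $\lfloor d/2\rfloor$ of them, and only that side has to be enumerated. This way of halving the exponent is in the spirit of Seidel's proof of the asymptotic upper bound theorem~\cite{seidel}.

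For the lower bounds, we realize the butterfly graph used by P\u{a}tra\c{s}cu~\cite{patrascu} inside a cube-free median graph, and apply an averaging argument in the style of~\cite{chazellelb} to its powers.

\section{Basic Tools for Median Graphs and Trees}\label{sec:tools}

Let $G$ be a median graph of dimension at most $d$, with a root $r$. A \emph{hyperplane} is a class of the equivalence relation on edges generated by being opposite in a square. Deleting a hyperplane $h$ leaves two \emph{halfspaces}, $h^-\ni r$ and $h^+$. We identify a vertex $z$ with the set $\{h:z\in h^+\}$, so that $r=\emptyset$.

Write $h\le k$ if $k^+\subseteq h^+$. Two hyperplanes \emph{conflict} if $h^+\cap k^+=\emptyset$, and \emph{cross} if they are incomparable and do not conflict. Conflicts are inherited upwards in the order. A \emph{clique} is a set of pairwise crossing hyperplanes. We write $\dn S$ and $\up S$ for the down-set and up-set generated by $S$, and $\max z$ for the set of maximal elements of $z$. A vertex set is \emph{convex} if it contains the interval between any two of its vertices. The following facts are standard.

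\begin{lemma}[see~\cite{bc,bccv,bdh}]\label{lem:rep}
\begin{enumerate}
\item[(i)] The vertices are exactly the conflict-free down-sets. Two vertices are adjacent when they differ in one element, medians are given by majority, and $I[u,v]=\{z\in V:u\cap v\subseteq z\subseteq u\cup v\}$. Conversely, every finite poset with a symmetric, irreflexive, upward inherited conflict relation defines a median graph in this way.
\item[(ii)] The map $z\mapsto\max z$ is a bijection from vertices to cliques, with inverse $K\mapsto\dn K$. The dimension is the largest size of a clique.
\item[(iii)] The convex sets are the intersections of halfspaces. A nonempty convex set has a least vertex. Rooted there, it is a median graph whose hyperplanes are those that cut it, with the same order, conflicts and crossings.
\end{enumerate}
\end{lemma}

We use two consequences repeatedly. First, two hyperplanes in the same vertex are comparable or cross, so an antichain in a vertex has at most $d$ elements. Second, if $k_1\le k\le k_2$ and both $k_1$ and $k_2$ cross $h$, then $k$ crosses $h$.

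Let $N_h=\{z:h\in\max z\}$. This set is convex, its least vertex is $\dn h$, and it is cut by exactly the hyperplanes that cross $h$. Hence it has dimension at most $d-1$. Also $\sum_h|N_h|\le dn$. The \emph{gate} of $z$ in $N_h$ is $\gamma_h(z)=\dn h\cup\{k\in z:k\text{ crosses }h\}$. If $I[u,v]$ meets $N_h$, then $\gamma_h$ maps it onto $I[u,v]\cap N_h=I[\gamma_h(u),\gamma_h(v)]$.

Fix an integer $B\ge2$ and put $L=\lfloor\log_Bn\rfloor+1$. The \emph{rank} of $h$ is $\lfloor\log_B|h^+|\rfloor$, and $P_\rho$ is the set of hyperplanes of rank $\rho$. For every maximal element $t$ of $P_\rho$, partition $\dn t\cap P_\rho$ into at most $d$ chains by Dilworth's theorem. These chains are the \emph{rails} of $t$. Rails of different elements may overlap. A \emph{run} is a contiguous part of a rail. A vertex $z$ contains a prefix of each rail $C$, and its \emph{position} on $C$ is $|z\cap C|$.

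\begin{lemma}\label{lem:rails}
Every hyperplane lies on at most $dB$ rails. For every vertex $u$ and rank $\rho$, at most $d^3B$ rails of rank $\rho$ meet $u$, and $u\cap P_\rho$ is a disjoint union of at most $d^2$ runs.
\end{lemma}
\begin{proof}
The maximal elements $t$ of $P_\rho$ above $h\in P_\rho$ form an antichain, so every vertex lies in at most $d$ of the sets $t^+$. These sets lie in $h^+$ and have more than $|h^+|/B$ vertices each. Hence there are at most $dB$ such $t$. If a rail of $t$ meets $u$, then $t$ is above one of the at most $d$ minimal elements of $u\cap P_\rho$. This gives the second bound.

Let $y_1,y_2,\dots$ be the at most $d$ maximal elements of $u\cap P_\rho$, and choose maximal elements $t_i\ge y_i$ of $P_\rho$. The set $(\dn y_i\setminus\dn\{y_1,\dots,y_{i-1}\})\cap P_\rho$ is covered by the rails of $t_i$ and meets each of them in a run.
\end{proof}

We also need two tools for forests. A path in a rooted forest is \emph{vertical} if it leads from a node, its \emph{top}, to a descendant of that node.

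\begin{lemma}[\cite{chazelletree}; see also~\cite{alon}]\label{lem:path}
For a forest with $N$ nodes and weights on nodes or edges, path sums can be computed in $O(\alpha(N))$ time with $O(N)$ space and preprocessing time. They can be computed in $O(1)$ time with $O(N\log\log N)$ space and preprocessing time.
\end{lemma}

The next lemma is a variant of the tree shortcutting of Solomon and Elkin~\cite{se}. Appendix~\ref{app:seg} proves the form we need.

\begin{lemma}\label{lem:seg}
For a rooted forest with $N$ nodes, one can construct in $O(NB)$ expected time a family of vertical paths, called \emph{segments}, with the following properties. Every node is the top of $O(B)$ segments. Every segment with more than one node is a concatenation of at most three shorter segments. Every vertical path can be partitioned into $O(1+\log_BN)$ segments in $O(1+\log_BN)$ time.
\end{lemma}

\section{Outline and Organization}

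Sections~\ref{sec:dec} and~\ref{sec:corner} prove Theorem~\ref{thm:two}. The first reduces a query to a constant number of path sums and corners, and the second sums a corner in $O(L)$ time. We allow $O(nB^2)$ space and construction time there; replacing $B$ by $\max(2,\lfloor\sqrt B\rfloor)$ then gives the theorem. Section~\ref{sec:dim} proves Theorem~\ref{thm:d}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Both depend only on Section~\ref{sec:tools}. The search routines are in Appendix~\ref{app:find}, and the construction for the cube-free case is in Appendix~\ref{app:con}.

\section{Decomposing Intervals into Paths and Corners}\label{sec:dec}

In this section and the next, $d=2$. For crossing $x$ and $y$, write $\sq xy=\dn\{x,y\}$. Each $N_h$ is a tree rooted at $\dn h$, and its other nodes are the vertices $\sq hk$. The elements of a vertex $u$ that cross $h$ form a chain, which corresponds to a path from the root of $N_h$. Let $\lambda(u,h)$ be the greatest element of this chain, if it is nonempty.

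Order the hyperplanes by decreasing $|h^+|$, breaking ties arbitrarily. This linear order $\prec$ extends $<$. Let $\last(z)$ be the $\prec$-last element of $z$. Making $z\setminus\{\last(z)\}$ the parent of $z$ defines a spanning tree $T$ rooted at $r$. The following lemma is proved in Appendix~\ref{app:find}.

\begin{lemma}\label{lem:nav}
After $O(nB)$ expected preprocessing time, each of the following can be found in $O(L)$ time: the vertex $u\cap v$, the minimal elements of $u\setminus v$, the hyperplane $\lambda(u,h)$, and the vertex $\{k\in u:k\preceq h\}$ for $h\in u$. If $\lambda(u,h_1)\ge\dots\ge\lambda(u,h_q)$, then all these values can be found in $O(q+L)$ time.
\end{lemma}

Let $m=u\cap v$, and let $\Mix(u,v)$ be the set of vertices of $I[u,v]$ that are contained in neither $u$ nor $v$. Then
\begin{equation}\label{eq:split}
I[u,v]=\{m\}\sqcup(I[m,u]\setminus\{m\})\sqcup(I[m,v]\setminus\{m\})\sqcup\Mix(u,v).
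\end{equation}

\subsection{The Mixed Part}

No element of $u\setminus v$ is comparable with an element of $v\setminus u$. Since conflicts are inherited upwards, we obtain:
\begin{equation}\label{eq:down}
\text{the crossing pairs form a down-set of }(u\setminus v)\times(v\setminus u).
\end{equation}
Let $a$ be minimal in $u\setminus v$ and $b$ minimal in $v\setminus u$, and suppose that they cross. Define chains of \emph{columns} and \emph{rows} by
\[
X=\{x\in u:x\ge a,\ x\text{ crosses }b\},\qquad Y=\{y\in v:y\ge b,\ y\text{ crosses }a\}.
\]
The \emph{corner} at $(a,b)$ is the set of vertices $\sq xy$ such that $x\in X$ crosses $y\in Y$.

\begin{lemma}\label{lem:mix}
$\Mix(u,v)$ is the disjoint union of at most four corners. In a corner, the rows crossing a column $x$ form the prefix of $Y$ ending at $\lambda(v,x)$, and $\lambda(v,x)$ is nonincreasing along $X$. The same holds with rows and columns exchanged.
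\end{lemma}
\begin{proof}
A vertex of $\Mix(u,v)$ has a maximal element $x\in u\setminus v$ and a maximal element $y\in v\setminus u$, so it equals $\sq xy$. Conversely, let such $x$ and $y$ cross. An element of $m$ is not above either of them, conflicts with neither, and cannot cross both. Hence it is below one of them, and $\sq xy\in\Mix(u,v)$.

By~\eqref{eq:down}, the elements of $u\setminus v$ below $x$ all cross $y$, so they form a chain. Thus $x$ is above a unique minimal element $a$ of $u\setminus v$. Likewise $y$ determines $b$. By~\eqref{eq:down}, $\sq xy$ lies in the corner at $(a,b)$. There are at most two choices for each of $a$ and $b$.

For $x\in X$ we have $\lambda(v,x)\ge b$, so $\lambda(v,x)$ lies in $v\setminus u$ and crosses $a$ by~\eqref{eq:down}. Hence it lies in $Y$. The remaining claims also follow from~\eqref{eq:down}.
\end{proof}

\subsection{The Monotone Parts}

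For $h\in\max z$, put $R(z,h)=p(I[\dn h,z])$. This is the sum along a path from the root of $N_h$. We give the node $z\neq r$ of $T$ the weight $R(z,\last(z))$. Each tree $N_h$ is used with two weightings: the original weights $p$, and the weight $R(\sq hk,k)$ on the node $\sq hk$.

\begin{lemma}\label{lem:mono2}
For $m\subseteq u$, the sum $p(I[m,u]\setminus\{m\})$ reduces in $O(L)$ time to $O(1)$ path sums in these trees and at most one sum $p(\Mix(u',v'))$.
\end{lemma}
\begin{proof}
Call $h\in u\setminus m$ \emph{free} if it is above every element of $\max m$. Every other element of $u\setminus m$ crosses an element of $\max m$. If $h\in\max u$ is free, then
\[
I[m,u]=I[\dn h,u]\sqcup I[m,u\setminus\{h\}].
\]
So we may \emph{peel} $h$: we add $R(u,h)$ to the answer and delete $h$ from $u$. If $m=r$, we peel all of $u$ with one path sum in $T$. Assume that $m\ne r$.

Let $x$ be the $\prec$-last of the hyperplanes $g$ and $\lambda(u,g)$ for $g\in\max m$. Every element of $u$ after $x$ is free. We peel these elements, last first, with one path sum in $T$. From now on $\last(u)=x$, so $u\in N_x$. If $x\in m$, then also $m\in N_x$, and $I[m,u]$ is a path in $N_x$.

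Otherwise $x$ crosses some $g_1\in\max m$. If $\max m=\{g_1\}$, put $y=g_1$. If $\max m=\{g_1,g_2\}$, put $y=\lambda(u,g_2)\ge g_1$. In the latter case $x>g_2$, because $x$ cannot cross both $g_1$ and $g_2$. Moreover $y$ crosses $x$: the relation $y\ge x$ would give $y>g_2$, and $x\ge y$ would give $x\ge g_1$.

In both cases, $y$ belongs to the chain of elements of $u$ crossing $x$. The later elements of this chain are above $g_1$, are not in $m$, and do not cross $g_2$ if it exists. They are therefore free, and we peel them with one path sum in $N_x$. Now $u=\sq xy$.

If $\max m=\{g_1\}$, then $I[m,u]$ is a path in $N_{g_1}$. Otherwise put $u'=\sq x{g_1}$ and $v'=\sq{g_2}y$. Both contain $m$, and $u'\cup v'=u$. The elements of $u'\setminus m$ cross $g_1$ and those of $v'\setminus m$ cross $g_2$, so $u'\cap v'=m$. Hence $I[m,u]=I[u',v']$. Apply~\eqref{eq:split} to $(u',v')$. The intervals $I[m,u']$ and $I[m,v']$ are paths in $N_{g_1}$ and $N_{g_2}$, respectively.

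All vertices and hyperplanes used above are found by Lemma~\ref{lem:nav}.
\end{proof}

\section{Query Processing for Corners}\label{sec:corner}

\subsection{A Forest That Contains All Columns}

The columns of a corner form a vertical path in $N_b$. Shortcutting each $N_b$ separately would not help, since a stored sum must serve many rows at once. We therefore glue these trees together.

For crossing $x$ and $y$, let $\beta(x,y)$ be the least hyperplane in $\dn y$ that crosses $x$, and put $[x|y]=(x,\beta(x,y))$. If $y'\le y$ both cross $x$, then $[x|y']=[x|y]$. The pairs $[x|y]$ are the nodes of a forest $F$. For a node $\xi$ with first component $x$, put $\col(\xi)=\{y:[x|y]=\xi\}$. We view this set as a subtree of $N_x$ hanging from the root. There are at most $n$ crossing pairs, so $\sum_\xi|\col(\xi)|\le2n$.

Say that $x'$ \emph{precedes $x$ along $y$} if $x'$ is the greatest hyperplane strictly below $x$ that crosses $y$. In this case we make $[x'|y]$ the parent of $[x|y]$ in $F$. A node that receives no parent is a root.

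\begin{lemma}\label{lem:forest}
The parent is well defined, and $F$ is a forest.
\end{lemma}
\begin{proof}
Let $x'$ precede $x$ along $y$, and put $\beta=\beta(x,y)$. Since $\beta\le y$ and $y$ crosses $x'$, the hyperplane $\beta$ is not above $x'$ and does not conflict with it. Since $\beta$ crosses $x>x'$, it is not below $x'$. Hence $\beta$ crosses $x'$, and $[x'|y]=[x'|\beta]$.

Every hyperplane between $x'$ and $x$ crosses $y$, so there is none strictly between them. Thus $x'$ also precedes $x$ along $\beta$. Consequently $[x'|y]$ depends only on $(x,\beta)$. There is no cycle because $x'<x$.
\end{proof}

In a corner, the nodes $[x|b]$ for $x\in X$ form a vertical path of $F$, and so do the nodes $[y|a]$ for $y\in Y$. If $x\in X$ crosses $y\in Y$, then
\begin{equation}\label{eq:ctx}
[x|y]=[x|b]\qquad\text{and}\qquad[y|x]=[y|a].
\end{equation}

\subsection{Query Processing for a Segment of Columns}

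Apply Lemma~\ref{lem:seg} to $F$. Let $J=(\xi_1,\dots,\xi_q)$ be a segment, listed from the top, and let $x_i$ be the first component of $\xi_i$. For each $y\in\col(\xi_1)$ we create an \emph{entry} $(J,y)$. Its weight is the sum of $p(\sq{x_i}y)$ over all $i$ such that $y\in\col(\xi_1)\cap\dots\cap\col(\xi_i)$. The entries of $J$ inherit the tree structure of $\col(\xi_1)$. There are $O(nB)$ entries in total.

Suppose that $J$ lies on the column path of a corner. By~\eqref{eq:ctx}, a row $y$ belongs to $\col(\xi_i)$ exactly when it crosses $x_i$. By~\eqref{eq:down}, these indices $i$ form a prefix. Thus the weight of $(J,y)$ is the sum over the part of row $y$ that lies in the columns of $J$. The part of the corner in these columns is therefore summed by the vertical path of entries from $(J,b)$ to $(J,\lambda(v,x_1))$.

We need each of these path sums in constant time, even with linear space. Let $K=1$ if $B\ge\log\log n$, and $K=\lceil\log\log n\rceil$ otherwise. \emph{Mark} the entry $(J,y)$ if the depth of $[y|x_1]$ in $F$ is congruent to $j$ modulo $K$. We choose one residue $j$ for the whole structure so that $O(nB/K)$ entries are marked.

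Each entry stores its nearest marked ancestor, possibly itself, and the sum along the path from that ancestor to itself. The marked entries form a contracted forest. An edge of this forest carries the sum from its upper end, included, to its lower end, excluded. We apply the constant-time version of Lemma~\ref{lem:path} to the contracted forest. This takes $O((nB/K)\log\log n)=O(nB^2)$ space and time. Now the sum along any vertical path of entries \emph{whose top is marked} takes $O(1)$ time.

\subsection{Putting Them Together}

For $T$ and the trees $N_h$, we use the constant-time version of Lemma~\ref{lem:path} if $B\ge\log\log n$, and the linear-space version otherwise. In the latter case $L=\Omega(\log n/\log\log\log n)$. So in both cases $K$ path sums take $O(L)$ time.

Consider a corner. Its last column is $\lambda(u,b)$ and its last row is $\lambda(v,a)$. By~\eqref{eq:ctx}, the entry $(J,y)$ is marked exactly when the depth of $[y|a]$ is congruent to $j$. This condition does not depend on the segment $J$ of the column path. Let $b^*$ be the first row that satisfies it. Fewer than $K$ rows come before $b^*$, and if $b^*$ does not exist, there are fewer than $K$ rows in all. We list these rows by level ancestor queries in $N_a$ and sum the corner in two steps.
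\begin{enumerate}
\item Each listed row $y$ is the path from $\sq ay$ to $\sq{\lambda(u,y)}y$ in $N_y$. We add these fewer than $K$ path sums.
\item If $b^*$ exists, we partition the column path into $O(L)$ segments. For each segment $J$, with first column $x_1$, we find $\lambda(v,x_1)$. If $\lambda(v,x_1)\ge b^*$, we add the sum of the entries from $(J,b^*)$ to $(J,\lambda(v,x_1))$. The top of this path is marked, so this takes $O(1)$ time.
\end{enumerate}
In each step the required values of $\lambda$ are nonincreasing by Lemma~\ref{lem:mix}. Lemma~\ref{lem:nav} therefore finds all of them in $O(L)$ time, and the corner takes $O(L)$ time.

By~\eqref{eq:split} and Lemmas~\ref{lem:mix} and~\ref{lem:mono2}, a query consists of $O(1)$ corners and path sums. Together with the construction in Appendix~\ref{app:con}, this proves Theorem~\ref{thm:two}.

\section{Query Processing in Bounded Dimension}\label{sec:dim}

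Now $d$ is any constant, and $\tilde O(N)$ means $N\log^{O(1)}n$. We use the word \emph{scheme} for any family of queries on any finite set of points. A point of an auxiliary structure often \emph{represents} a set of original points and carries their sum. Different points of one structure represent disjoint sets, so schemes can be composed.

Until Section~\ref{sec:cells}, rails are taken with $B=2$. A \emph{dyadic interval} is a set of integers of the form $[j2^i,(j+1)2^i)$. For a rail $C$ and a dyadic interval $D$ of length $O(n)$, the \emph{slab} $(C,D)$ is the set of vertices whose position on $C$ is positive and lies in $D$. Slabs are convex. By Lemma~\ref{lem:rails}, every vertex lies in $O(\log^2n)$ slabs.

\subsection{Moving the Root into the Interval}

The first lemma strengthens the notion of a hub labeling~\cite{hub}: the hub is known to every vertex of the interval, and not only to its ends.

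\begin{lemma}\label{lem:hub}
There is a family of pairs $(X,c)$, with $X$ convex and $c\in X$, such that every vertex lies in $X$ for $O(\log^{2d}n)$ pairs, and every interval $I$ satisfies $c\in I\subseteq X$ for some pair.
\end{lemma}
\begin{proof}
We use induction on $d$. Include the pair $(V,r)$, which suffices for $d=0$. For a slab $(C,D)$, let $h$ be the element of $C$ at the only position of $D$ if $|D|=1$, and at the first position of the upper half of $D$ otherwise. Skip the slab if there is no such element. For each pair $(X',c)$ given by induction for $N_h$, include the pair $(X,c)$, where $X$ is the intersection of the slab with $\gamma_h^{-1}(X')$, provided that $c\in X$. The set $X$ is an intersection of halfspaces. A vertex lies in $O(\log^2n)$ slabs, and for each of them its gate lies in $O(\log^{2d-2}n)$ sets $X'$. This gives the stated bound.

Let $I=I[u,v]$ and $m=u\cap v$. If $m=r$, use $(V,r)$. Otherwise take $g\in\max m$ and a rail $C$ containing $g$. The positions on $C$ of the vertices of $I$ lie in $[s,t]$, where $s\ge1$ is the position of $m$ and $t$ is the larger of the positions of $u$ and $v$. Let $D$ be the smallest dyadic interval containing $[s,t]$. The slab $(C,D)$ contains $I$, and its hyperplane $h$ is either $g$ or an element of $(u\cup v)\setminus m$. Thus $m\cup\dn h\in I\cap N_h$. By induction some pair satisfies $c\in I\cap N_h\subseteq X'$. Since $\gamma_h(I)=I\cap N_h$, the corresponding $X$ contains $I$.
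\end{proof}

\subsection{Monotone Intervals}

An interval $I[m,u]$ is \emph{monotone} if $m\subseteq u$. Deleting a halfspace from a monotone interval leaves a monotone interval or the empty set. If $m\subseteq u'\subseteq u$, then $I[m,u]\setminus I[m,u']$ is a disjoint union of at most $d$ monotone intervals. To see this, list the minimal elements $e_1,e_2,\dots$ of $u\setminus u'$ and classify a vertex by the first $e_i$ that it contains. The classes are
\begin{equation}\label{eq:first}
I[\,m\cup\dn e_i,\ u\setminus\up\{e_1,\dots,e_{i-1}\}\,].
\end{equation}

\begin{lemma}\label{lem:mono}
In a rooted median graph with $N\le n$ vertices and dimension at most $d$, the monotone intervals have a scheme of size $\tilde O(N)$ and cost $O(1)$.
\end{lemma}
\begin{proof}
We use induction on $d$ and, for fixed $d$, on an upper bound $k\le d$ for $|\max m|$. For $k=0$, store $I[r,u]$ for every $u$. This also settles $d=0$. For $k>0$, we take the schemes for $k-1$ on the graph itself and on all its slabs. We also take schemes in dimension $d-1$ on two kinds of weighted copies of the sets $N_h$, described below. Let $g\in\max m$, and let $C$ be a rail containing $g$.

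\emph{Step 1.} Suppose that some element of $C\cap u$ is above an element $g'\ne g$ of $\max m$, and let $c_0$ be the first such element. Then $c_0>g$. The vertices of $I[m,u]$ containing $c_0$ form $I[m\cup\dn c_0,u]$, and $m\cup\dn c_0$ has at most $k-1$ maximal elements. We handle this part by induction and replace $u$ by $u\setminus\up c_0$. From now on, every element of $C\cap u$ above $g$ crosses every element of $\max m\setminus\{g\}$.

\emph{Step 2.} Let $s\le t$ be the positions of $m$ and $u$ on $C$. If $s=t$, the query lies in the slab $(C,\{s\})$. The root of this slab is $\dn g$, so there $m$ has at most $k-1$ maximal elements, and we are done. Otherwise, take the smallest dyadic interval containing $s$ and $t$, and let $c\in C$ be at the first position of its upper half. Then $g<c$ and $c\in u$. The vertices containing $c$ form $I[m\cup\dn c,u]$. This interval lies in the slab of the upper half, whose root is $\dn c$, so induction on $k$ applies again.

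It remains to treat $I[m,u']$, where $u'=u\setminus\up c$. An element of $u'$ strictly above $g$ is either below $c$ or belongs to
\[
E=\{h\in u':h>g,\ h\text{ crosses }c\}.
\]
In particular, $E$ is an up-set of $u'$.

\emph{Step 3: vertices disjoint from $E$.} For $z\ni g$, put $\pi(z)=z\setminus\{h:h>g\}\in N_g$. Let $y\in N_g$ represent those $z$ with $\pi(z)=y$ in which every element strictly above $g$ is strictly below $c$. For such $z$, the conditions $m\subseteq z\subseteq u'$ and $m\subseteq\pi(z)\subseteq\pi(u)$ are equivalent. So the required set is represented by the monotone interval $I[m,\pi(u)]$ of $N_g$. This weighted copy of $N_g$ depends only on $(g,c)$. For each $g$ there are $O(1)$ choices of $C$ and $O(\log n)$ choices of $c$.

\emph{Step 4: vertices meeting $E$.} Using the minimal elements $e_i$ of $E$, split these vertices into at most $d$ intervals $I[m_i,u_i]$ as in~\eqref{eq:first}, with $u'$ in place of $u$. Since $e_i>g$, Step 1 shows that all maximal elements of $m_i$ cross $c$. Also $c\notin u_i$ and $\dn c\setminus\{c\}\subseteq u_i$, because every $e_j$ crosses $c$.

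Let $y\in N_c$ represent the vertices $z$ with $c\notin z$ and $z\cup\dn c=y$. By the preceding observations, such a vertex satisfies $m_i\subseteq z\subseteq u_i$ exactly when $m_i\cup\dn c\subseteq y\subseteq u_i\cup\dn c$. So $I[m_i,u_i]$ is represented by a monotone interval of $N_c$. This weighted copy depends only on $c$.

The query has become $O(1)$ queries covered by the induction hypothesis. The slabs have total size $O(N\log^2n)$, and the weighted copies have total size $O(N\log n)$. The induction has constant depth, so the lemma follows.
\end{proof}

\subsection{Adding a Constant Number of Coordinates}

Call a set $\Pi\subseteq\{1,\dots,n\}^a\times V$ \emph{regular} if it has the following two properties.
\begin{enumerate}
\item[(R1)] It is closed under coordinatewise medians.
\item[(R2)] If $(x,y),(x',y')\in\Pi$, then $(x\wedge x',y'')\in\Pi$ for every $y''$ in the convex hull of $\{r,y,y'\}$. Here $\wedge$ is the coordinatewise minimum.
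\end{enumerate}
Regularity is preserved by restricting an integer coordinate to an interval, and by projecting an integer coordinate away. By (R2), the projection of a nonempty regular set to $V$ is convex and contains $r$. A \emph{product query} is the product of an integer box and a monotone interval.

\begin{lemma}\label{lem:box}
For constant $a$, product queries on a regular set $\Pi$ have a scheme of size $\tilde O(|\Pi|)$ and cost $O(1)$.
\end{lemma}
\begin{proof}
We use induction on $a$. For $a=0$, a nonempty $\Pi$ is convex and contains $r$. It meets a monotone interval in a monotone interval or not at all, so Lemma~\ref{lem:mono} applies.

Let $a>0$. The range of the last coordinate is a union of at most two disjoint ranges, each a prefix or a suffix of a dyadic interval $D$. We treat separately each set $\Pi_D=\{(x,y)\in\Pi:x_a\in D\}$. These sets have total size $O(|\Pi|\log n)$. We describe the prefix constraint $x_a\le t$; the suffix case is the same with the inequalities reversed. By decreasing $t$, we may assume that $t$ occurs as a last coordinate in $\Pi_D$, since otherwise the answer is empty. Let $Q$ be the product query on the other coordinates.

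Let $\Pi'$ be the projection of $\Pi_D$ that forgets $x_a$. Let $\Pi_t\subseteq\Pi'$ consist of the points having a lift with $x_a=t$, and let $Z\subseteq\Pi'$ consist of those having a lift with $x_a\ge t$. If a point has lifts on both sides of $t$, then their median with any point at level $t$ shows that it lies in $\Pi_t$. Hence the points of $Z\setminus\Pi_t$ contribute nothing. The answer consists of two parts:
\begin{enumerate}
\item $Q\cap\Pi_t$, where each point represents its lifts with $x_a\le t$;
\item $Q\cap(\Pi'\setminus Z)$, where each point represents all its lifts.
\end{enumerate}
The first part is handled by induction, and $\sum_t|\Pi_t|=|\Pi_D|$.

For the second part, let $H$ be the product of the bounding box of the integer coordinates of $Z$ and the projection $U$ of $Z$ to $V$. Since $Z$ is regular, $U$ is convex and contains $r$. We claim that $\Pi'\cap H=Z$.

Let $q\in\Pi'\setminus Z$, and choose $z\in Z$ nearest to $q$ in the sum of the coordinate distances. For any $z'\in Z$, the median of $q,z,z'$ lies in $Z$: take the median of their lifts, two of which have $x_a\ge t$. This median lies between $q$ and $z$, so it equals $z$. Thus $z$ lies between $q$ and every point of $Z$. An integer coordinate or hyperplane in which $q$ and $z$ differ therefore separates $q$ from $Z$, and hence from $H$. This proves the claim.

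The second part is thus $\Pi'\cap(Q\setminus H)$. The set $U$ meets a monotone interval $I[m,u]$ in the empty set or in some $I[m,u']$. By~\eqref{eq:first}, $Q\setminus H$ is a disjoint union of $O(1)$ product queries. We answer them by induction on $\Pi'$.
\end{proof}

\subsection{Putting Them Together}\label{sec:cells}

We build a separate structure for every pair $(X,c)$ of Lemma~\ref{lem:hub}, with $X$ rooted at $c$. At the price of a polylogarithmic factor in size, we may therefore assume that $r\in I[u,v]$, that is, $u\cap v=\emptyset$. We now use rails with a general parameter $B$. Put $k=\lfloor d/2\rfloor$.

For a hyperplane $h$, let $V_h$ be the set of vertices all of whose elements cross $h$. It is an intersection of halfspaces containing $r$. For rails $C_1,\dots,C_a$ with $0\le a\le k$, define
\[
\Pi(C_1,\dots,C_a)=\Bigl\{(x,y):x_i\in C_i,\ \text{the $x_i$ pairwise cross},\ y\in\bigcap_iV_{x_i}\Bigr\}.
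\]
We identify each $x_i$ with its position on $C_i$. The point $(x,y)$ represents the vertex $\dn x\cup y$, whose maximal elements are the $x_i$ together with $\max y$.

\begin{lemma}\label{lem:reg}
These sets are regular, and their total size is $O(nB^k)$.
\end{lemma}
\begin{proof}
First, $h\le h'$ implies $V_{h'}\subseteq V_h$. Indeed, an element of $y\in V_{h'}$ cannot be below $h$ or conflict with $h$, because it crosses $h'$. It cannot be above $h$ either, since then $h\in y$ would cross $h'$.

For (R1), take three points, and let $h$ and $h'$ be the medians of their $i$th and $j$th coordinates. If $h\le h'$, then one of the points has $x_i\le h$ and $x_j\ge h'$, which is impossible. The case $h'\le h$ is symmetric. A conflict is impossible because one of the points has $x_i\ge h$ and $x_j\ge h'$. So $h$ and $h'$ cross. Two of the points have $x_i\ge h$, and hence $y\in V_h$. By convexity, the median of the three vertices lies in $V_h$.

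For (R2), suppose that $x_i\le x'_i$ and $x'_j\le x_j$. Each of $x_i\le x'_j$, $x'_j\le x_i$, and a conflict between them would contradict one of the crossings $x_i,x_j$ and $x'_i,x'_j$. So the coordinates of $x\wedge x'$ pairwise cross. For each coordinate $h$ of $x\wedge x'$, the convex set $V_h$ contains $r$, $y$ and $y'$.

Finally, a point is determined by the vertex it represents, an ordered subset of the maximal elements of that vertex, and a rail through each chosen element. Lemma~\ref{lem:rails} gives the size bound.
\end{proof}

Every $z\in I[u,v]$ has $|\max z\cap u|+|\max z\cap v|\le d$. Consider first the vertices with $a:=|\max z\cap u|\le|\max z\cap v|$, so that $a\le k$. Partition $u$ into $O(L)$ runs by Lemma~\ref{lem:rails}, and fix an order of these runs. The elements of $\max z\cap u$ lie in $a$ distinct runs $J_1,\dots,J_a$, on rails $C_1,\dots,C_a$. Since $u$ and $v$ are disjoint down-sets, every element of $z\cap v$ crosses every element of $z\cap u$. Hence the vertices belonging to this choice of runs are represented exactly by the points of
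\[
\Pi(C_1,\dots,C_a)\cap(J_1\times\dots\times J_a\times I[r,v])\qquad\text{with }|\max y|\ge a.
\]
The last condition does not depend on the query. We enforce it by letting all other points represent the empty set. Lemma~\ref{lem:box} answers each such query at cost $O(1)$, and there are $O(L^k)$ choices of runs.

The vertices with $|\max z\cap v|<|\max z\cap u|$ are treated in the same way, with $u$ and $v$ exchanged and a second copy of the structure that uses $|\max y|>a$.

The scheme has cost $O(L^k)$ and size $O(nB^k\log^{c_0}n)$ for some $c_0=c_0(d)$. After increasing $c_0$, the same bound holds for the data structure of Appendix~\ref{app:find}. Replacing $B$ by $\lfloor B^{1/(2k)}\rfloor$ and taking $c=2c_0$ proves Theorem~\ref{thm:d}.

\section{Lower Bounds}\label{sec:lb}

Let $G_{b,h}$ have as vertices the pairs $(\sigma,\tau)$ of strings over $b$ letters with $|\sigma|+|\tau|\le h$. Two pairs are adjacent if one is obtained from the other by appending a letter to one string. Equivalently, take two copies of the nonempty strings of length at most $h$, each ordered by the prefix relation. Let incomparable strings in the same copy conflict, and let strings in different copies conflict if their lengths add up to more than $h$. By Lemma~\ref{lem:rep}, $G_{b,h}$ is a cube-free median graph. It has $\Theta(hb^h)$ vertices.

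With $\epsilon$ denoting the empty string, the interval between $(\sigma,\epsilon)$ and $(\epsilon,\tau)$ consists of the vertices whose strings are prefixes of $\sigma$ and $\tau$. To reach a prescribed number of vertices, we attach a pendant path; this does not change the intervals we use.

\subsection{The Semigroup Model}

Consider the Cartesian power $G_{2,h}^k$, a median graph of dimension at most $2k$. A \emph{random query} chooses independent uniform binary strings $\sigma_i,\tau_i$ of length $h$, and joins $((\sigma_i,\epsilon))_{i\le k}$ to $((\epsilon,\tau_i))_{i\le k}$. Call a vertex \emph{extreme} if the two lengths add up to $h$ in every factor. Its \emph{index} is the vector of the lengths of its first strings. The query contains exactly one extreme vertex for each of the $(h+1)^k$ indices.

Let $A$ be a member of a scheme that contains an extreme vertex and lies in some such query. Let $s_i$ be the difference between the largest and smallest $i$th index of its extreme vertices. Then $A$ has at most $\prod_i(s_i+1)$ extreme vertices. It prescribes at least $h+s_i$ bits of $(\sigma_i,\tau_i)$, so
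\begin{equation}\label{eq:prob}
\Pr[A\text{ lies in the random query}]\le2^{-hk-\sum_is_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(i)]
Put $k=\lfloor d/2\rfloor$, and take the largest $h$ such that $G_{2,h}^k$ has at most $n$ vertices. Then $n=\Theta((h2^h)^k)$ and $h=\Theta(\log n)$. Call $A$ \emph{wide} if $\sum_is_i\ge s_0$. By~\eqref{eq:prob}, the expected number of extreme vertices covered by wide members lying in the query is at most
\[
nB\,2^{-hk}\max_{s\ge s_0}(s+1)^k2^{-s}=O(Bh^k)\max_{s\ge s_0}(s+1)^k2^{-s}.
\]
For a suitable positive integer $s_0=O(\log B)$, this is at most $(h+1)^k/2$. In some query, at least half of the extreme vertices must therefore be covered by members that are not wide. Each of those covers at most $s_0^k$ of them. The cost is at least $(h+1)^k/(2s_0^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(iii)]
Fix $h$ so large that $4^h\ge|V(G_{2,h})|^{2-\varepsilon/2}$, and let $k$ grow. If the cost is $t$, every query above contains a member with $\prod_i(s_i+1)\ge(h+1)^k/t$. Taking logarithms and using $\ln x\le x-1$ gives $\sum_i(h-s_i)\le(h+1)\ln t$. By~\eqref{eq:prob}, such a member lies in at most a fraction $4^{-hk}t^{h+1}$ of the queries. The size is therefore at least $n^{2-\varepsilon/2}t^{-(h+1)}$. Take $\delta=\varepsilon/(2h+2)$.
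\end{proof}

\subsection{The Cell-Probe Model}

The \emph{butterfly} of degree $b$ and depth $\ell$ has layers $0,\dots,\ell$, each consisting of the strings of length $\ell$ over $b$ letters. An edge from layer $j-1$ to layer $j$ may change only the $j$th letter. There is a unique path from each source to each sink. P\u{a}tra\c{s}cu~\cite[Section~5]{patrascu} proved that source--sink reachability in a subgraph of the butterfly, stored in $S$ cells of $w$ bits, needs $\Omega(\ell)$ probes, provided that $b\ge w^2$ and $\log b=\Omega(\log(S/b^\ell))$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(ii)]
Put $b=\max(w^2,\lceil S/n\rceil)$, and take the largest $h$ such that $G_{b,h}$ has at most $n$ vertices. We may assume $h\ge2$, since otherwise the claimed bound is constant. Put $\ell=h-1$. Then $\ell=\Theta(\log n/\log b)$ and $S/b^\ell=b^{O(1)}$.

The $j$th edge of a source--sink path is specified by the last $h-j$ letters of the source and the first $j$ letters of the sink. Reading the former backwards identifies this edge with a vertex $(\sigma,\tau)$ of $G_{b,h}$ with $|\sigma|+|\tau|=h$. Give weight $1$ to the vertices of missing edges and weight $0$ to all others. A source reaches a sink exactly when the interval between $(\text{reversed source},\epsilon)$ and $(\epsilon,\text{sink})$ has sum $0$. Finally, $\log b=O(\log(Sw/n))$.
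\end{proof}

\appendix

\section{Finding the Meets, Gates and Summands}\label{app:find}

All dictionaries are static perfect hash tables~\cite{fks}, with linear space, linear expected construction time and constant lookup time. Every vertex $z$ stores $\max z$, and a dictionary maps each clique to its vertex.

\begin{proof}[Proof of Lemma~\ref{lem:nav}]
Let $z\ne r$, and let $\rho$ be the rank of $\last(z)$, which is the least rank in $z$. We store for $z$:
\begin{itemize}
\item its positions on the $O(B)$ rails of rank $\rho$ that meet it;
\item at most four rails covering $z\cap P_\rho$, namely the rails of one maximal element of $P_\rho$ above each element of $\max z\cap P_\rho$;
\item a pointer to the vertex $z\setminus P_\rho$.
\end{itemize}
This information is obtained in $O(B)$ time from that of the parent of $z$ in $T$. Following the pointers from $u$ takes $O(L)$ time and gives $O(L)$ rails covering $u$, sorted by rank. After that, the position of $u$ on any rail is available in constant time.

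The elements of a rail $C$ that cross a hyperplane $h$ form a run. We store the ends of this run whenever it is nonempty. There are at most $n$ crossing pairs and each hyperplane lies on $O(B)$ rails, so this takes $O(nB)$ time and space.

For each covering rail of $u$, we now find in constant time its last element that lies in $u$ and crosses $h$. The $\prec$-last of these candidates is $\lambda(u,h)$. Equivalently, we scan the ranks upwards and stop at the first one that has a candidate. If the answers to a sequence of queries are nonincreasing, their ranks are nondecreasing, so the scan never moves back. This gives the bound $O(q+L)$.

The position of $m=u\cap v$ on a rail is the smaller of the positions of $u$ and $v$. Using the covering rails of $u$, we obtain $g=\last(m)$ and $\lambda(m,g)$, unless $m=r$. Then $m=\sq g{\lambda(m,g)}$, or $m=\dn g$ if $\lambda(m,g)$ does not exist.

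A minimal element $h$ of $u\setminus v$ is the first element outside $m$ on some covering rail of $u$. Such a candidate $h\in u$ is minimal exactly when $m\cup\{h\}$ is a vertex, which we test in a dictionary of edges.

Finally, for $h\in u$, the vertex $\{k\in u:k\preceq h\}$ is the deepest ancestor $z$ of $\gamma_h(u)$ in $N_h$ with $\last(z)=h$. We find $\gamma_h(u)$ from $\lambda(u,h)$, and we precompute this ancestor for every node of every $N_h$.
\end{proof}

\paragraph{Finding the summands in Theorem~\ref{thm:d}.}
We store every auxiliary graph of Section~\ref{sec:dim} explicitly, with dictionaries translating vertices and hyperplanes from the graph it came from. Each vertex stores its positions on the $O(\log n)$ rails with $B=2$ that meet it. Then $h\in z$, $h\le h'$ and crossing can be tested in constant time. A union of two vertices is computed in constant time from their maximal elements.

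Let $W\subseteq u$ be a down-set with a constant-time membership test. On each rail meeting $u$, binary search finds the last element in $W$ and the first element in $u\setminus W$. Comparing these candidates pairwise gives $\max W$ and the minimal elements of $u\setminus W$ in $O(\log^2n)$ time. This routine and unions compute all intersections, gates, deletions of up-sets and minimal elements used in Lemmas~\ref{lem:hub} and~\ref{lem:mono} and in~\eqref{eq:first}. The element $c_0$ is found by binary search.

For Lemma~\ref{lem:box}, we store for each $\Pi_D$ the sorted last coordinates and the bounding box belonging to each threshold. For each vertex $y$ occurring in $\Pi_D$, we also store the least and greatest last coordinate of a point $(x,y)$. Then $\dn h\in U$ can be tested in constant time. The intersection $I[m,u]\cap U$ is either empty or equals $I[m,W]$ with $W=\{h\in u:\dn h\in U\}$, so the same routine computes it. The base case $a=0$ is handled likewise.

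Finally, every vertex stores its partition into runs, and the nonempty sets $\Pi(C_1,\dots,C_a)$ are kept in a dictionary. Finding the pair $(X,c)$ takes $O(1)$ of the operations above, and so does each of the $O(L^k)$ choices of runs. The additional space is a polylogarithmic factor, and all tables can be computed from their definitions in polynomial time.

\section{Construction}\label{app:con}

Here $G$ is cube-free, so it has at most $2n$ edges. The hyperplanes and the sizes of their halfspaces are computed in linear time by~\cite{bccv}. The set $\max z$ consists of the hyperplanes of the edges from $z$ towards $r$. From these sets we obtain, in linear expected time, the crossing pairs, the order $\prec$, the trees $T$ and $N_h$, the values $R(z,h)$, and the forest $F$. We equip the trees with constant-time lowest common ancestor and level ancestor queries~\cite{lca,la}.

The lower covers of $h$ are the maximal elements of $\dn h\setminus\{h\}$. They give the maximal elements $t$ of each $P_\rho$, and a search along lower covers lists $\dn t\cap P_\rho$. The crossing graph on this set is bipartite by Dilworth's theorem, and any proper two-coloring partitions the set into two chains. By Lemma~\ref{lem:rails}, each hyperplane and each crossing pair is examined $O(B)$ times. Distributing the hyperplanes in the order $\prec$ sorts all rails. Thus the rails take $O(nB)$ time.

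We compute the weights of the entries $(J,y)$ in order of increasing length of $J$. With each entry we keep a flag telling whether $y\in\col(\xi)$ for all $\xi\in J$. For a segment with one node, the weight is a single value of $p$. Otherwise write $J$ as a concatenation of at most three shorter segments. Add the weights of their entries for $y$, from the top, and stop at a missing entry or after an entry whose flag is false. This takes constant time per entry and also gives the new flag.

Choosing the residue $j$ and contracting the trees of entries take time linear in the number of entries. With Lemmas~\ref{lem:path}, \ref{lem:seg} and~\ref{lem:nav}, the total space and expected time are $O(nB^2)$, as required.

\section{Proof of Lemma~\ref{lem:seg}}\label{app:seg}

A \emph{piece} is the subtree of a node, its \emph{top}, from which the subtree of at most one proper descendant, its \emph{exit}, has been removed. Initially each tree of the forest is a piece. For a piece $X$, put $q=\lceil|X|/(2B)\rceil$. Select its top, the parent of its exit if there is one, and every $q$th node in the preorder of $X$. Let $S(X)$ be the closure of these nodes under lowest common ancestors. Then $|S(X)|=O(B)$.

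Consider a component of $X\setminus S(X)$. Every outside node whose parent lies in the component belongs to $S(X)$. There is at most one such node, because the lowest common ancestor of two of them would lie in the component. So the component is a piece. It occupies at most two contiguous ranges of the preorder of $X$, so it has at most $2(q-1)<|X|/B$ nodes. We recurse on these \emph{child pieces}. The recursion has depth $O(1+\log_BN)$, and every node belongs to exactly one set $S(X)$.

The segments are the vertical paths with both ends in the same set $S(X)$, including single nodes. Each node is the top of $O(B)$ segments. A segment with more than one node consists of its top, possibly a path through one child piece from its top to the parent of its exit, and a remaining path between nodes of $S(X)$. Each of these is a shorter segment.

Using preorder numbers, lowest common ancestors and level ancestors, we find $S(X)$, its segments, and the tops and exits of the child pieces in time $O(|S(X)|^2)$ plus the number of child pieces. The total is $O(NB)$. Segments are indexed by their ends in a dictionary.

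Given a vertical path from $s$ to $e$, list the pieces containing $s$ and those containing $e$ by following parent pointers in the recursion. Let $X$ be the smallest piece containing both. The path meets $S(X)$. Its first node in $S(X)$ is $s$ or the exit of the child piece containing $s$. Its last node in $S(X)$ is $e$ or the parent of the top of the child piece containing $e$. The part between these two nodes is a segment.

At most two remainders are left. Each lies in a child piece $X'$ and has one end in $S(X')$, so repeating the step on it leaves at most one remainder. We obtain at most two segments per level of the recursion, in constant time each. \qed

\end{document}
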